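\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Relaxation for the stochastic GP equation]
{A short proof of global existence and relaxation for the Gross-Pitaevskii
equation at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bouard, Debussche and Fukuizumi proved that the one dimensional stochastic
Gross-Pitaevskii equation, with a harmonic trap and a space-time white noise,
has a global solution for every initial datum in $L^p$, $p\ge3$, and converges
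exponentially to its Gibbs measure. We give a short proof of both results. A
single deterministic estimate on Galerkin approximations constructs the
solutions, path by path, and carries the convergence to equilibrium over from
finite dimension. The invariant measure plays no role in the existence proof,
and neither the strong Feller property nor irreducibility is needed. All
values of the dissipation and of the chemical potential are treated at once,
with an explicit rate. We also show that the rate in the original inequality
has to depend on the chemical potential.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate at positive temperature exchanges atoms and energy
with a thermal cloud. The stochastic Gross-Pitaevskii equation accounts for
this exchange by a damping and a noise \cite{bbdbg,gd}. In one space
dimension, with a harmonic trap and repulsive interactions, it reads
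\begin{equation}\label{eq:GP}
dX=(\gamma+i)\big(HX+\eta X-|X|^2X\big)\,dt+\sqrt{2\gamma}\,dW,
\qquad X(0)=X_0,
\end{equation}
where $H=\p_x^2-x^2$, $\gamma>0$ is the dissipation, $\eta\ge0$ is the
chemical potential and $dW$ is a complex space-time white noise. The
equilibrium is a Gibbs measure, constructed by Burq, Thomann and Tzvetkov
\cite{btt} in their study of the Hamiltonian equation. It is carried by
$L^p(\R)$ for $p>2$, but not by $L^2(\R)$.

De Bouard, Debussche and Fukuizumi \cite{bdf} proved global existence for all
$X_0\in L^p(\R)$, $p\ge3$, and exponential convergence to this equilibrium.
The difficulty is that the $L^p$ energy estimate fails for small $\gamma$.
They first extend local solutions for almost every $X_0$, by means of the Gibbs
measure. They then reach every $X_0$ through the strong Feller property,
irreducibility, a compactness argument for martingale solutions and the
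Yamada-Watanabe theorem. The convergence comes from a Poincar\'e inequality,
which is derived from an auxiliary dissipative equation.

Our aim is to prove these results without any of the steps just listed, apart
from the Poincar\'e inequality. We subtract from $X$ the whole linear
evolution $z$, initial datum included. Because of the trap, $z$ is in
$L^4_{t,x}$ whatever the value of $p$. The remainder then belongs to the $L^2$
energy space, where the cubic term is subcritical for every $\gamma>0$, and its
Galerkin approximations form a Cauchy sequence, locally uniformly in $z$
(Proposition \ref{prop:galerkin}). Continuity in $L^p$ is read off afterwards
from the Duhamel formula. The same proposition passes the finite dimensional
decay estimate to the limit. Since it is an $L^2$ statement, we can use the
ordinary spectral projectors, so that the $L^p$ bounds on smooth spectral
multipliers used in \cite{bdf} are not needed. We also avoid the $L^p$
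asymptotics of Hermite functions.

Most of the ingredients are not new. The $L^2$ energy bound for the remainder
appears in \cite{bdf} as an auxiliary estimate. From \cite{bdf} we also keep
the plan of proving the decay in finite dimension, uniformly in the dimension,
and the idea of splitting the Hamiltonian into a convex part and a bounded
part. Our estimate on differences is modelled on the uniqueness proof for the
two dimensional Navier-Stokes equations \cite{lp}, applied pathwise as in
\cite{f}; for the deterministic Ginzburg-Landau equation see \cite{dgl}. The
Poincar\'e inequality follows from the classical arguments of Brascamp-Lieb
\cite{bl} and Holley-Stroock \cite{hs}. Convexity was used to obtain spectral
gaps for stochastic Schr\"odinger equations on the circle in \cite{lmw,cfl},
and it is well known that a drift preserving the measure does not slow down
the convergence \cite{hhs}. Lewin, Nam and Rougerie \cite{lnr} already replaced
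eigenfunction bounds by a bound on the diagonal of the covariance to construct
the Gibbs measure.

Later works on the trapped equation concern singular regimes, where a
renormalization is required \cite{bdf2,dft,mm}. We know of no other proof of
the one dimensional theorems of \cite{bdf}.

\section{Preliminaries and main results}

We fix $\gamma>0$, $\eta\ge0$ and $3\le p<\infty$, and we set
$$a=\gamma+i,\qquad f(u)=|u|^2u,\qquad U(t)=e^{ta(H+\eta)}.$$
We write $L^r=L^r(\R;\C)$ and $(u,v)=\re\int u\bar v\,dx$. The Hermite
functions $(h_n)_{n\ge0}$ are a real orthonormal basis of $L^2$, with
$Hh_n=-\lambda_n^2h_n$ and $\lambda_n=\sqrt{2n+1}$. For $\re\tau>0$, the kernel
$\sum_ne^{-\tau\lambda_n^2}h_n(x)h_n(y)$ of $e^{\tau H}$ is given by Mehler's
formula (see \cite{t}):
\begin{equation}\label{eq:mehler}
K_\tau(x,y)=(2\pi\sinh2\tau)^{-1/2}
\exp\Big(-\frac{\coth\tau}{4}(x-y)^2-\frac{\tanh\tau}{4}(x+y)^2\Big).
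\end{equation}
Let $\mathcal W^{1,2}$ be the form domain of $H$, with the norm
$\|w\|^2=|\p_xw|_{L^2}^2+|xw|_{L^2}^2\ge|w|_{L^2}^2$. Integration of
$\p_x|w|^2$ gives
\begin{equation}\label{eq:GN}
|w|_{L^\infty}^2\le|w|_{L^2}\|w\|,\qquad\text{hence}\qquad
|w|_{L^4}^4\le|w|_{L^2}^3\|w\|\le|w|_{L^2}^2\|w\|^2 .
\end{equation}

Let $E_N$ be the complex span of $h_0,\dots,h_N$, regarded as a real Euclidean
space, and let $\Pi_Nu=\sum_{n\le N}(\int uh_n\,dx)h_n$. The union of the $E_N$
is dense in the Schwartz space, so the maps $\Pi_N$ separate tempered
distributions. In particular they generate the Borel $\sigma$-field of the
separable space $L^p$. It follows that the \emph{cylindrical} functions
$\psi\circ\Pi_k$, with $k\ge0$ and $\psi\in C_b(E_k;\R)$, determine any Borel
probability measure $\nu$ on $L^p$ and are dense in $L^2(\nu)$.

The noise is $W=\sum_n\beta_nh_n$, where the real and imaginary parts of the
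$\beta_n$ are independent standard Brownian motions for a filtration
satisfying the usual conditions. The Gibbs measure is formally $e^{-S(u)}du$,
with
$$S(u)=\tfrac12\|u\|^2-\tfrac\eta2|u|_{L^2}^2+\tfrac14|u|_{L^4}^4 .$$
To define it, choose an integer $N_0\ge-1$ with $\lambda_{N_0+1}^2>\eta$, put
$\Pi_{-1}=0$, and write $S(u)=\frac12(Au,u)+V(u)$, where
$$A=-H-\eta(I-\Pi_{N_0}),\qquad
V(u)=\tfrac14|u|_{L^4}^4-\tfrac\eta2|\Pi_{N_0}u|_{L^2}^2 .$$
Then $Ah_n=\alpha_nh_n$ with $\alpha_n\ge c\lambda_n^2$ for some $c>0$. Since
$|\Pi_{N_0}u|_{L^2}\le C|u|_{L^4}$, the function $V$ is continuous and bounded
below on $L^4$. Let $(g_n)$ be independent of $W$, with independent standard
normal real and imaginary parts, and put
$$\xi_N=\sum_{n\le N}\alpha_n^{-1/2}g_nh_n,\qquad
Z_N(t)=\sqrt{2\gamma}\int_0^tU(t-s)\,d\Pi_NW(s).$$

\begin{lem}\label{lem:gauss}
For every $3\le p<\infty$, the sequences $\xi_N$ and $Z_N(t)$ converge in
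$L^p(\Omega;L^p)$, locally uniformly in $t\ge0$, to limits $\xi$ and $Z(t)$.
The process $Z$ has a modification with paths in
$C([0,\infty);L^p\cap L^4)$.
\end{lem}

The proof is in the Appendix. As in \cite{bdf}, the Gibbs measure $\rho$ on
$L^p$ is defined by
\begin{equation}\label{eq:gibbs}
\int\phi\,d\rho=\Gamma^{-1}\,\E\big[\phi(\xi)e^{-V(\xi)}\big],
\qquad\Gamma=\E\,e^{-V(\xi)} .
\end{equation}
The smallest admissible $N_0$ is used in \cite{bdf}; we shall see in Section
\ref{sec:conv} that $\rho$ does not depend on this choice.

A solution of \eqref{eq:GP} is an adapted process with continuous paths in
$L^p$ such that
\begin{equation}\label{eq:mild}
X(t)=U(t)X_0+Z(t)-a\int_0^tU(t-s)f(X(s))\,ds .
\end{equation}
By variation of constants in $E_k$, this means that the projection of
\eqref{eq:GP} by each $\Pi_k$ holds in the It\^o sense. Thus it makes no
difference whether $\eta X$ is included in the semigroup, as here, or in the
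nonlinearity, as in \cite{bdf}.

\begin{thm}\label{thm:global}
Let $\gamma>0$, $\eta\ge0$ and $3\le p<\infty$. For every $X_0\in L^p$,
equation \eqref{eq:GP} has a unique solution $X(\cdot,X_0)$ with paths almost
surely in $C([0,\infty);L^p)$.
\end{thm}

We can then define $P_t\phi(y)=\E\,\phi(X(t,y))$. We write $\Var_\nu$ for the
variance under a probability measure $\nu$, and we set
$$\kappa_\eta=\tfrac{13}{10}\exp\Big(-\tfrac49\big(\eta+\tfrac12\big)^{5/2}\Big).$$

\begin{thm}\label{thm:conv}
Let $\gamma>0$, $\eta\ge0$ and $3\le p<\infty$. The measure $\rho$ is invariant
for $(P_t)_{t\ge0}$. For every real valued $\phi\in L^2(\rho)$ and every
$t\ge0$,
\begin{equation}\label{eq:decay}
\int\Big|P_t\phi-\int\phi\,d\rho\Big|^2d\rho
\le e^{-2\gamma\kappa_\eta t}\,\Var_\rho(\phi).
\end{equation}
\end{thm}

\begin{rem}\label{rem:rate}
We refer to the arXiv version of \cite{bdf}. Theorem \ref{thm:global} contains
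its Theorems 1 and 2. Its Theorem 3 states \eqref{eq:decay} with $1$ in place
of $\kappa_\eta$, for all $\eta\ge0$. That constant is established there for
$\eta=0$, while for $\eta>0$ the argument of \cite[Section 8]{bdf} loses a
factor $\exp(-\sqrt2\,\eta^{5/2})$. Our constant satisfies
$$\kappa_\eta>1\quad\text{for }0\le\eta\le\tfrac3{10},\qquad
\kappa_\eta>\exp(-\sqrt2\,\eta^{5/2})\quad\text{for all }\eta\ge0 .$$
The second bound follows from
$(\eta+\frac12)^{5/2}\le2^{3/2}\eta^{5/2}+\frac12$ and
$e^{2/9}<\frac{13}{10}$. Hence Theorem \ref{thm:conv} contains the rate proved
in \cite{bdf} for every $\eta$. Some loss is unavoidable: by Proposition
\ref{prop:large}, the inequality with the constant $1$ is false for large
$\eta$. We do not determine the exact set of $\eta$ for which it holds.
\end{rem}

Theorem \ref{thm:global} is proved in Section \ref{sec:global}. Section
\ref{sec:finite} treats the finite dimensional equation, and Theorem
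\ref{thm:conv} is deduced in Section \ref{sec:conv}. Section \ref{sec:large},
on large chemical potentials, is not used in these proofs. No result of
\cite{bdf} or \cite{btt} is assumed. Unless otherwise stated, constants may
depend on $\gamma$, $\eta$, $p$ and on a fixed time $T>0$.

\section{Global existence for all initial data}\label{sec:global}

The linear flow gains decay at infinity as well as local integrability, so the
exponents in the next lemma may be in either order.

\begin{lem}\label{lem:linear}
Let $1\le r,s<\infty$. Then $U$ is a strongly continuous semigroup on $L^r$,
and
$$|U(t)u|_{L^s}\le C\,t^{-\frac12|\frac1r-\frac1s|}\,|u|_{L^r},
\qquad0<t\le T.$$
\end{lem}

\begin{proof}
Take $\tau=at$ in \eqref{eq:mehler}. Since $\re\tau>0$, both $\tanh\tau$ and
$\coth\tau$ have positive real part, and $\sinh2\tau\ne0$. From their behavior
as $t\to0$ we get $\re\tanh\tau\ge ct$, $\re\coth\tau\ge c/t$ and
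$|\sinh2\tau|\ge ct$ on $(0,T]$. As $2x^2\le(x-y)^2+(x+y)^2$, we obtain, with a
smaller $c>0$,
$$|U(t)u(x)|\le Ce^{-ctx^2}(k_t*|u|)(x),\qquad k_t(x)=t^{-1/2}e^{-cx^2/t}.$$
If $r\le s$, drop the factor $e^{-ctx^2}$ and apply Young's inequality. If
$r>s$, use $|k_t|_{L^1}=C$ and H\"older's inequality, with
$|e^{-ctx^2}|_{L^l}=Ct^{-1/(2l)}$ and $\frac1l=\frac1s-\frac1r$. The semigroup
property and the strong continuity hold on each $E_N$ and extend by density.
\end{proof}

Let $Q=(0,T)\times\R$ and
$\mathcal X=C([0,T];L^2)\cap L^2(0,T;\mathcal W^{1,2})$. By \eqref{eq:GN},
$\mathcal X$ is continuously embedded in $L^4(Q)$. For $z\in L^4(Q)$, consider
the differential equation in $E_N$
\begin{equation}\label{eq:galerkin}
\p_tv=a\big(Hv+\eta v-\Pi_Nf(v+z)\big),\qquad v(0)=0 .
\end{equation}

\begin{prop}\label{prop:galerkin}
Equation \eqref{eq:galerkin} has a unique solution $v_N[z]$ on $[0,T]$. If $z$
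and $z'$ have norm at most $R$ in $L^4(Q)$, then for all $M\ge N$,
\begin{equation}\label{eq:key}
\big|v_M[z]-v_N[z']\big|_{\mathcal X}^2
\le C_R\big(|z-z'|_{L^4(Q)}^2+\lambda_N^{-1/4}\big),
\end{equation}
with $C_R$ independent of $M$ and $N$. Consequently $v[z]=\lim_Nv_N[z]$ defines
a continuous map from $L^4(Q)$ to $\mathcal X$, and $v_N[z_N]\to v[z]$ in
$\mathcal X$ whenever $z_N\to z$ in $L^4(Q)$.
\end{prop}

\begin{proof}
The right hand side of \eqref{eq:galerkin} is a polynomial in the real
coordinates of $v$, with coefficients integrable in time. So there is a unique
maximal absolutely continuous solution. With $u=v+z$, Young's inequality gives
$$(af(u),v)=\gamma|u|_{L^4}^4-(af(u),z)
\ge\tfrac\gamma2|u|_{L^4}^4-C|z|_{L^4}^4,$$
and therefore
$$\frac12\frac{d}{dt}|v|_{L^2}^2+\gamma\|v\|^2+\frac\gamma2|u|_{L^4}^4
\le\gamma\eta|v|_{L^2}^2+C|z|_{L^4}^4 .$$
By Gronwall's lemma the solution exists on $[0,T]$, and
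\begin{equation}\label{eq:energy}
|v|_{\mathcal X}+|u|_{L^4(Q)}\le C_R .
\end{equation}

Now let $v=v_M[z]$, $v'=v_N[z']$, $u=v+z$, $u'=v'+z'$ and $w=v-v'$. Put
$r=(I-\Pi_N)v$, so that $\Pi_Mw=w$ and $\Pi_Nw=w-r$. Then
\begin{equation}\label{eq:diff}
\frac12\frac{d}{dt}|w|_{L^2}^2+\gamma\|w\|^2
=\gamma\eta|w|_{L^2}^2-\big(a(f(u)-f(u')),w\big)-(af(u'),r).
\end{equation}
The function $b(t)=|u|_{L^4}^2+|u'|_{L^4}^2$ has norm at most $C_R$ in
$L^2(0,T)$. Since $|f(u)-f(u')|\le\frac32(|u|^2+|u'|^2)|u-u'|$, H\"older's
inequality and \eqref{eq:GN} give
\begin{align*}
\big|\big(a(f(u)-f(u')),w\big)\big|
&\le Cb\,\big(|w|_{L^4}^2+|z-z'|_{L^4}^2\big)\\
&\le\tfrac\gamma2\|w\|^2+Cb^2|w|_{L^2}^2+Cb\,|z-z'|_{L^4}^2 ,
\end{align*}
and $\int_0^Tb\,|z-z'|_{L^4}^2dt\le C_R|z-z'|_{L^4(Q)}^2$. For the last term
of \eqref{eq:diff}, note that $|r|_{L^2}\le|v|_{L^2}$ and
$\lambda_N|r|_{L^2}\le\|r\|\le\|v\|$. Hence
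$|r|_{L^4}^4\le\lambda_N^{-1}|v|_{L^2}^2\|v\|^2$ by \eqref{eq:GN}, and
\eqref{eq:energy} yields
$$\int_0^T|(af(u'),r)|\,dt\le|a|\,|u'|_{L^4(Q)}^3|r|_{L^4(Q)}
\le C_R\lambda_N^{-1/4}.$$
Gronwall's lemma applied to \eqref{eq:diff} now proves \eqref{eq:key}. With
$z'=z$, it shows that $(v_N[z])$ is a Cauchy sequence. The other two assertions
follow by letting $M\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix a path of $Z$ and $T>0$, and let $z(t)=U(t)X_0+Z(t)$. Since
$|\frac1p-\frac14|\le\frac14$, Lemma \ref{lem:linear} gives
$|U(t)X_0|_{L^4}^4\le Ct^{-1/2}|X_0|_{L^p}^4$. Thus
$z\in C([0,T];L^p)\cap L^4(Q)$, and we may set
\begin{equation}\label{eq:X}
X=z+v,\qquad v=v[z].
\end{equation}
As $v_N[z]\to v$ in $L^4(Q)$, we have $f(v_N[z]+z)\to f(X)$ in $L^{4/3}(Q)$.
Applying $\Pi_k$ to \eqref{eq:galerkin} and letting $N\to\infty$, we find
\begin{equation}\label{eq:modes}
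\Pi_kv(t)=-a\int_0^tU(t-s)\Pi_kf(X(s))\,ds\qquad\text{for all }k.
\end{equation}

Write $f(X)=f_1+f_2$, where $f_1=f(X)\mathbf 1_{\{|v|>|z|\}}$. Then
$|f_1|\le8|v|^3$ and $|f_2|\le8|z|^3$. By \eqref{eq:GN},
$|v|_{L^3}^3\le|v|_{L^2}^{5/2}\|v\|^{1/2}$, so that
$$f_1\in L^4(0,T;L^1),\qquad f_2\in L^4(0,T;L^{p/3}).$$
The operator $U(t)$ maps both $L^1$ and $L^{p/3}$ to $L^p$ with norm at most
$Ct^{-1/2}$, and $t^{-1/2}\in L^{4/3}(0,T)$. By H\"older's inequality and the
continuity of time translations in $L^4$, the function
$t\mapsto-a\int_0^tU(t-s)f(X(s))\,ds$ belongs to $C([0,T];L^p)$. It equals $v$
by \eqref{eq:modes}. So $X\in C([0,T];L^p)$ and \eqref{eq:mild} holds.

The restriction of $v[z]$ to $[0,t]$ is a continuous function of the
restriction of $z$ to $[0,t]$. Hence the solutions obtained for different $T$
agree, and $X(t,X_0)$ is adapted and jointly measurable in $(X_0,\omega)$.

Finally, let $X$ and $X'$ solve \eqref{eq:mild} in $C([0,T];L^p)$, and let
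$\delta=|X-X'|_{L^p}$. Then $|f(X)-f(X')|_{L^{p/3}}\le C\delta$, with $C$
depending on the two paths, so
$\delta(t)\le C\int_0^t(t-s)^{-1/2}\delta(s)\,ds$. By H\"older's inequality
$\delta(t)^4\le C\int_0^t\delta(s)^4ds$, and thus $\delta=0$.
\end{proof}

\section{Finite dimensional case and Gibbs measure}\label{sec:finite}

On $E_N$, the Hamiltonian $S$ is a polynomial bounded below by
$c_N|y|_{L^2}^4-C_N$, with $c_N>0$, and $\nabla S(y)=-Hy-\eta y+\Pi_Nf(y)$.
Let $\rho_N$ be the probability measure on $E_N$ proportional to
$e^{-S(y)}dy$. The projected equation
\begin{equation}\label{eq:finite}
dX_N=-a\nabla S(X_N)\,dt+\sqrt{2\gamma}\,d\Pi_NW,\qquad X_N(0)=y\in E_N,
\end{equation}
has the global solution
\begin{equation}\label{eq:XN}
X_N(\cdot,y)=z+v_N[z],\qquad z=U(\cdot)y+Z_N,
\end{equation}
which is continuous in $(t,y)$. We denote its transition semigroup by $P_t^N$.

The next lemma is a special case of the Brascamp-Lieb inequality \cite{bl}. Its
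short proof is recalled in the Appendix.

\begin{lem}\label{lem:BL}
Let $\kappa>0$ and $\Phi:\R^d\to\R$ be such that $\Phi(y)-\frac\kappa2|y|^2$ is
convex, and let $\nu$ be the probability measure proportional to $e^{-\Phi}dy$.
Then $\kappa\Var_\nu(\psi)\le\int|\nabla\psi|^2d\nu$ for all
$\psi\in C_c^\infty(\R^d)$.
\end{lem}

\begin{prop}\label{prop:poincare}
For all $N$ and all $\psi\in C_c^\infty(E_N)$,
$$\kappa_\eta\Var_{\rho_N}(\psi)\le\int|\nabla\psi|^2d\rho_N .$$
\end{prop}

\begin{proof}
Let $q(x)=(\eta+\frac12-\frac9{25}x^2)_+$. Completing the square, we have
$S+\frac14\int q^2dx=S_1+S_2$, where
\begin{align*}
S_1(y)&=\frac12\int\big(|\p_xy|^2+(x^2-\eta+q)|y|^2\big)dx
+\frac14\int(|y|^2-q)_+^2\,dx,\\
S_2(y)&=\frac14\int(q-|y|^2)_+^2\,dx .
\end{align*}
The last term of $S_1$ is convex. Moreover
$x^2-\eta+q\ge\frac{16}{25}x^2+\frac12$, and the lowest eigenvalue of
$-\p_x^2+\frac{16}{25}x^2$ is $\frac45$. So Lemma \ref{lem:BL} applies to
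$\Phi=S_1$ with $\kappa=\frac45+\frac12=\frac{13}{10}$. On the other hand,
$$0\le S_2\le\frac14\int q^2dx=\frac49\Big(\eta+\frac12\Big)^{5/2}.$$
Since $\rho_N=c\,e^{-S_2}\nu$ for some constant $c>0$, we conclude as in
\cite{hs}:
\begin{align*}
\Var_{\rho_N}(\psi)&\le\int\Big(\psi-\int\psi\,d\nu\Big)^2d\rho_N
\le c\Var_\nu(\psi)\\
&\le\frac{10}{13}\,c\int|\nabla\psi|^2d\nu
\le\frac1{\kappa_\eta}\int|\nabla\psi|^2d\rho_N .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:finite}
For all $N$, all $\phi\in C_b(E_N;\R)$ and all $t\ge0$,
$$\int P_t^N\phi\,d\rho_N=\int\phi\,d\rho_N,\qquad
\Var_{\rho_N}(P_t^N\phi)\le e^{-2\gamma\kappa_\eta t}\Var_{\rho_N}(\phi).$$
\end{prop}

\begin{proof}
The function $u(t,y)=P_t^N\phi(y)$ is bounded and continuous. For $t>0$ it is
smooth and solves the Kolmogorov equation
$$\p_tu=Lu:=\gamma\big(\Delta u-(\nabla S,\nabla u)\big)-(i\nabla S,\nabla u).$$
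This standard fact is local, so the growth of the drift plays no role. Indeed,
on $[0,T]\times B$, with $B$ a ball, It\^o's formula and the strong Markov
property identify $u$ with the classical solution having the same values on
the parabolic boundary (see \cite[Chapter 6]{fr}).

Take $\theta\in C_c^\infty(\R)$ with $\theta(0)=1$, and for $R\ge1$ let
$\chi=\theta(S/R)\in C_c^\infty(E_N)$. Then $R(|\nabla\chi|+|L\chi|)$ is
bounded by a polynomial independent of $R$. The vector field $i\nabla S$ is
divergence free and orthogonal to $\nabla S$. It therefore remains divergence
free after multiplication by $\chi e^{-S}$ or $\chi^2e^{-S}$, which are
functions of $S$, and it disappears when we integrate by parts:
\begin{align*}
\frac{d}{dt}\int\chi u\,d\rho_N&=\int u\,L\chi\,d\rho_N=O(R^{-1}),\\
\frac{d}{dt}\int(\chi u)^2d\rho_N
&=-2\gamma\int\big(\nabla(\chi^2u),\nabla u\big)\,d\rho_N\\
&=-2\gamma\int|\nabla(\chi u)|^2d\rho_N+2\gamma\int u^2|\nabla\chi|^2d\rho_N .
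\end{align*}
With Proposition \ref{prop:poincare}, this gives
$$\frac{d}{dt}\Var_{\rho_N}(\chi u)
\le-2\gamma\kappa_\eta\Var_{\rho_N}(\chi u)+O(R^{-1}).$$
The error terms are uniform in $t>0$. We integrate in time and let
$R\to\infty$, with $N$ fixed, to obtain both assertions.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $0\le t\le T$ and a cylindrical function $\phi=\psi\circ\Pi_k$. By Lemma
\ref{lem:gauss} there is a subsequence along which, almost surely,
$\xi_N\to\xi$ in $L^4$ and $Z_N\to Z$ in $L^4(Q)$. Then
$$z_N:=U(\cdot)\xi_N+Z_N\longrightarrow z:=U(\cdot)\xi+Z
\qquad\text{in }L^4(Q),$$
and $\Pi_kz_N(t)=\Pi_kz(t)$ for $N\ge k$. By \eqref{eq:X}, \eqref{eq:XN} and
Proposition \ref{prop:galerkin}, $\Pi_kX_N(t,\xi_N)\to\Pi_kX(t,\xi)$ almost
surely. Averaging over $W$, which is independent of $(g_n)$, we get
$$P_t^N\phi(\xi_N)\longrightarrow P_t\phi(\xi)\qquad\text{almost surely.}$$

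The law of $\xi_N$ is proportional to $e^{-(Ay,y)/2}dy$. So for every bounded
Borel function $F$ on $E_N$,
\begin{equation}\label{eq:rhoN}
\int F\,d\rho_N=\E\big[F(\xi_N)e^{-V(\xi_N)}\big]\big/\,\E\,e^{-V(\xi_N)} .
\end{equation}
We take for $F$ the functions $\phi$, $P_t^N\phi$ and their squares. Since
$e^{-V}$ is bounded and continuous on $L^4$, dominated convergence turns
Proposition \ref{prop:finite} into
$$\int P_t\phi\,d\rho=\int\phi\,d\rho,\qquad
\Var_\rho(P_t\phi)\le e^{-2\gamma\kappa_\eta t}\Var_\rho(\phi).$$
Cylindrical functions determine measures, so $\rho$ is invariant. By Jensen's
inequality $P_t$ is then a contraction of $L^2(\rho)$, and \eqref{eq:decay}
extends to $L^2(\rho)$ by density.
\end{proof}

Note that \eqref{eq:rhoN} and Lemma \ref{lem:gauss} give
$\int\phi\,d\rho_N\to\int\phi\,d\rho$ for cylindrical $\phi$, along the whole
sequence. As $\rho_N$ does not involve $N_0$, neither does $\rho$.

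\section{The case of a large chemical potential}\label{sec:large}

We now justify the last claim of Remark \ref{rem:rate}. The constants in the
next statement, and $c$, $C$ in its proof, are independent of $\gamma$, $\eta$
and $p$.

\begin{prop}\label{prop:large}
There are constants $\eta_0$ and $C_0$ with the following property. If
$\eta\ge\eta_0$, and if \eqref{eq:decay} holds for all $\phi$ and $t$ with some
$\kappa>0$ in place of $\kappa_\eta$, then $\kappa\le C_0\,\eta^{-1/2}$.
\end{prop}

\begin{proof}
We take $N_0=\lfloor\eta\rfloor$ and bound $\Gamma$ from both sides.

Let $\phi(y)=(y,h)$, where $h=h_n$ or $h=ih_n$. Then $\phi\in L^2(\rho)$, and
$\int\phi\,d\rho=0$ by symmetry. Let $X_0$ have law $\rho$ and be independent
of $W$. Equation \eqref{eq:GP} gives
$$\phi(X(t))-\phi(X_0)=\int_0^tF(X(s))\,ds+\sqrt{2\gamma}\,\beta(t),$$
where $\beta$ is a standard real Brownian motion and
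$F(y)=(a(\eta-\lambda_n^2)y-af(y),h)$. We have $F\in L^2(\rho)$, because
$\E|\xi|_{L^6}^6<\infty$. By the invariance of $\rho$, the time integral is
$O(t)$ in $L^2(\Omega)$. Hence, as $t\to0$,
\begin{align*}
2\gamma t+o(t)&=\E|\phi(X(t))-\phi(X_0)|^2
=2\int(\phi^2-\phi P_t\phi)\,d\rho\\
&\ge2(1-e^{-\gamma\kappa t})\int\phi^2d\rho .
\end{align*}
Thus $\int\phi^2d\rho\le1/\kappa$, and by summation
$\int|\Pi_{N_0}y|_{L^2}^2d\rho\le2(\eta+1)/\kappa$. Since
$$\Gamma^{-1}=\int e^{V}d\rho
\ge\int e^{-\frac\eta2|\Pi_{N_0}y|_{L^2}^2}d\rho(y),$$
Jensen's inequality yields
\begin{equation}\label{eq:upper}
\log\Gamma\le\eta(\eta+1)/\kappa .
\end{equation}

With our choice of $N_0$ we have $\alpha_n\ge\lambda_n^2/2$ for all $n$, so
$\E|\xi|_{L^4}^4\le C$ by \eqref{eq:series} below. Let $w\in\bigcup_NE_N$. A
translation of finitely many Gaussian coordinates gives
$$\Gamma=\E\exp\big(-V(\xi+w)-(Aw,\xi)-\tfrac12(Aw,w)\big).$$
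As $\xi$ is centered,
$\E V(\xi+w)\le2|w|_{L^4}^4+C-\frac\eta2|\Pi_{N_0}w|_{L^2}^2$. So Jensen's
inequality gives
$$\log\Gamma\ge\tfrac\eta2|w|_{L^2}^2-\tfrac12\|w\|^2-2|w|_{L^4}^4-C .$$
By density, this holds for every Schwartz function $w$. Fix a nonzero
$\theta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\theta\le\frac14$, and take
$w(x)=\sqrt\eta\,\theta(x/\sqrt\eta)$. Since
$\frac12(1-x^2)\theta^2-2\theta^4\ge\frac14\theta^2$, we obtain
$$\log\Gamma\ge\tfrac14\eta^{5/2}|\theta|_{L^2}^2
-\tfrac12\eta^{1/2}|\theta'|_{L^2}^2-C\ge c\,\eta^{5/2}$$
for large $\eta$. Comparison with \eqref{eq:upper} ends the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Since $\lambda^{-7/4}=c\int_0^\infty t^{-1/8}e^{-t\lambda^2}dt$, we have
$$G(x):=\sum_n\lambda_n^{-7/4}h_n(x)^2=c\int_0^\infty t^{-1/8}K_t(x,x)\,dt .$$
By \eqref{eq:mehler}, the norm of $x\mapsto K_t(x,x)$ in $L^{p/2}$ is
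$C(\sinh2t)^{-1/2}(\tanh t)^{-1/p}$. As $\frac18+\frac12+\frac1p<1$, we get
$G\in L^{p/2}$.

Let $(b_n)$ be independent centered complex Gaussian variables with
$\E|b_n|^2\le\sigma^2\lambda_n^{-7/4}$. For $m\ge p$ and a finite set $I$ of
indices, Minkowski's inequality and the equivalence of Gaussian moments give
\begin{equation}\label{eq:series}
\Big|\sum_{n\in I}b_nh_n\Big|_{L^m(\Omega;L^p)}
\le\Big|\sum_{n\in I}b_nh_n\Big|_{L^p(\R;L^m(\Omega))}
\le C_m\,\sigma\,\Big|\sum_{n\in I}\lambda_n^{-7/4}h_n^2\Big|_{L^{p/2}}^{1/2}.
\end{equation}
The series defining $G$ converges in $L^{p/2}$ by dominated convergence. So
$\sum b_nh_n$ converges in $L^m(\Omega;L^p)$, uniformly over all such $(b_n)$
for fixed $\sigma$, and its sum has norm at most $C\sigma$. This applies to
$b_n=\alpha_n^{-1/2}g_n$, which proves the assertion on $\xi_N$.

The coefficients of $Z_N(t)$ are
$\zeta_n(t)=\sqrt{2\gamma}\int_0^te^{a(\eta-\lambda_n^2)(t-s)}d\beta_n(s)$. For
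$0\le t\le T$,
$$\E|\zeta_n(t)|^2\le C\min(t,\lambda_n^{-2}),\qquad
|e^{a(\eta-\lambda_n^2)t}-1|^2\le C\min(\lambda_n^2t,1).$$
For $0\le s\le t\le T$, the increment $\zeta_n(t)-\zeta_n(s)$ is the sum of
$(e^{a(\eta-\lambda_n^2)(t-s)}-1)\zeta_n(s)$ and of a variable with the law of
$\zeta_n(t-s)$. Therefore
$$\E|\zeta_n(t)-\zeta_n(s)|^2\le C\min(t-s,\lambda_n^{-2})
\le C(t-s)^{1/8}\lambda_n^{-7/4}.$$
We apply \eqref{eq:series} to these increments. The case $s=0$ gives the
convergence of $Z_N(t)$. The general case, used with the exponents $p$ and $4$,
gives $\E|Z(t)-Z(s)|_{L^p\cap L^4}^m\le C_m(t-s)^{m/16}$ for
$m>\max(p,16)$. Kolmogorov's criterion then provides the continuous
modification.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BL}]
We use the classical duality argument (see \cite{km}). It suffices to prove the
inequality for $\nu$ conditioned on a ball $B$ centered at $0$, and then to let
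the radius tend to infinity. By mollification we may assume that $\Phi$ is
smooth, with $D^2\Phi\ge\kappa$. We subtract a constant from $\psi$ so that
$\int_B\psi\,d\nu=0$. Let $L_0=\Delta-\nabla\Phi\cdot\nabla$, and let
$g\in C^\infty(\overline B)$ solve the Neumann problem $L_0g=-\psi$ in $B$,
$y\cdot\nabla g=0$ on $\p B$. Differentiating the boundary condition along the
tangent field $\nabla g$, we get
$\frac12\,y\cdot\nabla|\nabla g|^2=-|\nabla g|^2\le0$ on $\p B$. Hence
$\int_BL_0|\nabla g|^2d\nu\le0$. Since
$$\tfrac12L_0|\nabla g|^2
=|D^2g|^2+D^2\Phi(\nabla g,\nabla g)-\nabla g\cdot\nabla\psi,$$
we deduce that
$$\kappa\int_B|\nabla g|^2d\nu\le\int_B\nabla g\cdot\nabla\psi\,d\nu
=\int_B\psi^2d\nu .$$
The Cauchy-Schwarz inequality, applied to the middle term, now gives
$\kappa\int_B\psi^2d\nu\le\int_B|\nabla\psi|^2d\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbdbg} P.~B. Blakie, A.~S. Bradley, M.~J. Davis, R.~J. Ballagh and
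C.~W. Gardiner, \emph{Dynamics and statistical mechanics of ultra-cold Bose
gases using c-field techniques}, Adv. Phys. 57 (2008), 363--455.

\bibitem{bdf} A. de Bouard, A. Debussche and R. Fukuizumi, \emph{Long time
behavior of Gross-Pitaevskii equation at positive temperature}, SIAM J. Math.
Anal. 50 (2018), 5887--5920; arXiv:1708.01961.

\bibitem{bdf2} A. de Bouard, A. Debussche and R. Fukuizumi, \emph{Two
dimensional Gross-Pitaevskii equation with space-time white noise},
arXiv:2101.10106.

\bibitem{bl} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the
Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log
concave functions, and with an application to the diffusion equation},
J. Funct. Anal. 22 (1976), 366--389.

\bibitem{btt} N. Burq, L. Thomann and N. Tzvetkov, \emph{Long time dynamics for
the one dimensional non linear Schr\"odinger equation}, Ann. Inst. Fourier 63
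(2013), 2137--2198.

\bibitem{cfl} E.~A. Carlen, J. Fr\"ohlich and J. Lebowitz, \emph{Exponential
relaxation to equilibrium for a one-dimensional focusing non-linear
Schr\"odinger equation with noise}, Comm. Math. Phys. 342 (2016), 303--332.

\bibitem{dft} A. Deya, R. Fukuizumi and L. Thomann, \emph{On the parabolic
$\Phi^4_3$ model for the harmonic oscillator II: global existence and invariant
measures}, arXiv:2609.12026.

\bibitem{dgl} C.~R. Doering, J.~D. Gibbon and C.~D. Levermore, \emph{Weak and
strong solutions of the complex Ginzburg-Landau equation}, Phys. D 71 (1994),
285--318.

\bibitem{f} F. Flandoli, \emph{Dissipativity and invariant measures for
stochastic Navier-Stokes equations}, NoDEA 1 (1994), 403--423.

\bibitem{fr} A. Friedman, \emph{Stochastic Differential Equations and
Applications}, Vol.~1, Academic Press, 1975.

\bibitem{gd} C.~W. Gardiner and M.~J. Davis, \emph{The stochastic
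Gross-Pitaevskii equation: II}, J. Phys. B 36 (2003), 4731--4753.

\bibitem{hs} R. Holley and D. Stroock, \emph{Logarithmic Sobolev inequalities
and stochastic Ising models}, J. Stat. Phys. 46 (1987), 1159--1194.

\bibitem{hhs} C.-R. Hwang, S.-Y. Hwang-Ma and S.-J. Sheu, \emph{Accelerating
diffusions}, Ann. Appl. Probab. 15 (2005), 1433--1444.

\bibitem{km} A.~V. Kolesnikov and E. Milman, \emph{Brascamp-Lieb-type
inequalities on weighted Riemannian manifolds with boundary}, J. Geom. Anal. 27
(2017), 1680--1702.

\bibitem{lmw} J.~L. Lebowitz, Ph. Mounaix and W.-M. Wang, \emph{Approach to
equilibrium for the stochastic NLS}, Comm. Math. Phys. 321 (2013), 69--84.

\bibitem{lnr} M. Lewin, P.~T. Nam and N. Rougerie, \emph{Gibbs measures based
on 1D (an)harmonic oscillators as mean-field limits}, J. Math. Phys. 59 (2018),
041901.

\bibitem{lp} J.-L. Lions and G. Prodi, \emph{Un th\'eor\`eme d'existence et
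unicit\'e dans les \'equations de Navier-Stokes en dimension 2}, C. R. Acad.
Sci. Paris 248 (1959), 3519--3521.

\bibitem{mm} S. Mackowiak and A. Minguella, \emph{The stochastic
Ginzburg-Landau equation with harmonic potential in the full subcritical
regime}, arXiv:2611.08038.

\bibitem{t} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions},
Princeton University Press, 1993.

\end{thebibliography}
\end{document}
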